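\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\hat{\mathbf{T}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ep}{\epsilon}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Optimality of the Double Helix for Tube-Like Polymers in a Fine Solvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much volume and surface a flexible tube of unit radius can hide from a solvent of hard spheres of small radius $\ep$. For every self-avoiding conformation, the excluded volume saved per unit length is at most $\ep^{5/4-o(1)}$ and the buried area is at most $\ep^{1/4-o(1)}$. A double helix attains both exponents. The ideal single helix, planar sheets, and the hexagonal bundle expected for long tubes are therefore not ground states at small $\ep$. Among conformations with a fixed bound on their derivatives, we find the exact leading values, $24^{3/4}\ep^{5/4}/5$ and $(96\ep)^{1/4}$, and prove that long ground states converge locally to the double helix with pitch angle $45^\circ$.
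\end{abstract}

\maketitle

The depletion force of Asakura and Oosawa \cite{AO} turns a thermodynamic question into a geometric one: a solute in a dilute gas of hard spheres favors the shape that excludes the least volume. For a flexible tube, a simple model of a biopolymer \cite{Maritan}, this principle can produce helices \cite{Snir05}. In this letter we let all self-avoiding conformations compete, in the limit of a fine solvent. Our principal results are energy bounds with sharp exponents, valid for every conformation, and a proof that the ground state of a long, uniformly smooth tube is a double helix.

Poletto et al.\ \cite{Poletto} gave exact expressions for the excluded volume and contact surface of a tube in a solvent of radius $\ep$. In agreement with Refs.~\cite{Snir05,HG}, they found that the best single helix at small $\ep$ is the ideal one. For long tubes they expected a hexagonal bundle of parallel strands to minimize both quantities. Snir and Kamien \cite{Snir07} expected the same for the volume, with an overlap of order $\ep^{3/2}$ per unit length of contact. Simulations of short tubes have also produced hairpins, double helices and overhand knots \cite{Poletto,Banavar,Coles}.

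The closest analytical work is that of Cajamarca and Grason \cite{CG}. Within the family of helical pairs, they showed that twisting enhances short-range cohesion, and traced this to the geometry of close packing. It is also known that the contact line of a double helix splits in two at a pitch angle of $45^\circ$ \cite{Stasiak,Neukirch}. We take this mechanism from those works. Our contribution is to prove that no other shape can improve on it, in the senses stated below.

We use the tube radius as the unit of length. The axis is a curve $\bR(s)$, parameterized by arc length $0\le s\le L$, with $L\ge1$. Its tangent $\bT$ is Lipschitz, and $\bk=\bR''$ is its curvature vector. Self-avoidance means
\begin{equation}
|\bk|\le1,\qquad |\bR(s)-\bR(t)|\ge2\ \text{ if }\ |s-t|\ge\pi .
\label{thick}
\end{equation}
This is the usual condition that the tube, with hemispherical caps, does not overlap itself (reach at least one \cite{BLW}). Projecting on the middle tangent shows that an arc of length $\ell\le\pi$ has chord at least $2\sin(\ell/2)$. Also, by Eq.~\eqref{thick}, the part of the axis in any ball of radius $5$ lies in a bounded number of arcs of length $2\pi$. We call this the packing property.

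A surface point is $\by=\bR(s)+\bn$, where $\bn$ is a unit normal with polar angle $\theta$, or an outward direction on a cap. The lateral area element is $J\,ds\,d\theta$, with $0\le J=1-\bk\cdot\bn\le2$. Put $r=1+\ep$. The point $\by$ is \emph{buried} if the solvent center $\bx=\bR(s)+r\bn$ is at distance less than $r$ from the axis. A point $\bR(t)$ nearest to $\bx$ is then a \emph{partner} of $\by$. As in Ref.~\cite{Poletto}, let $\Delta\Sigma(\ep)$ be the buried area, and let
\[
\Delta V=\pi r^2L+\tfrac43\pi r^3-V_{exc}
\]
be the volume saved relative to a straight tube. A ground state maximizes one of these quantities at given $L$.

The two are related by
\begin{equation}
\Delta V=\int_0^\ep\Delta\Sigma(\ep')\,d\ep'+O(\ep^2L).
\label{vol}
\end{equation}
Indeed, almost every point of space has a unique nearest point on the axis. So $V_{exc}$ is the integral of the element $\rho(1-\rho\,\bk\cdot\bn)$, or $\rho^2$ on the caps, along each ray $\bR(s)+\rho\bn$. The ray stops at $\rho=r$, or earlier if $\bR(s)$ ceases to be nearest, which cannot happen for $\rho<1$. Since $\bk\cdot\bn$ averages to zero over $\theta$, $\Delta V$ is the integral of the same signed element over the omitted parts of the rays. On these parts $\by$ is buried for solvent radius $\rho-1$, and the element differs from the area element by $O(\ep)$.

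We can now state the results. Below, $\ep$ is small, $C$ and $c$ denote positive constants, and $|X|$ is the measure of a set $X$. Let $\mathcal S_M$ be the class of $C^5$ conformations whose derivatives of orders $2$ to $5$ are bounded by $M$. Put
\begin{equation}
c_\Sigma=96^{1/4}\simeq3.130,\qquad c_V=24^{3/4}/5\simeq2.169 .
\end{equation}

\medskip
\noindent\textbf{(A)} \emph{Every conformation satisfies}
\begin{equation}
\max\Big(\Delta\Sigma,\frac{\Delta V}{\ep}\Big)\le L\,\ep^{1/4}\,e^{C\sqrt{\ln(1/\ep)}}
\label{A}
\end{equation}
\emph{with an absolute $C$. For each $\lambda>0$, the area buried by partners with $|\bT(s)\cdot\bT(t)|\ge\lambda$ is at most $C_\lambda L\sqrt{\ep\ln(1/\ep)}$.}

\smallskip
\noindent\textbf{(B)} \emph{There are constants $L_0,M_0$ such that, for $L>L_0$, a single chain in $\mathcal S_{M_0}$ folded into a double helix achieves, with a suitable pitch in each case,}
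\begin{align*}
\Delta\Sigma&\ge[c_\Sigma-o(1)]\,\ep^{1/4}(L-L_0),\\
\Delta V&\ge[c_V-o(1)]\,\ep^{5/4}(L-L_0).
\end{align*}

\noindent\textbf{(C)} \emph{For fixed $M$, uniformly in $L$ and over $\mathcal S_M$,}
\begin{equation}
\frac{\Delta\Sigma}{L\ep^{1/4}}\le c_\Sigma+o(1),\qquad
\frac{\Delta V}{L\ep^{5/4}}\le c_V+o(1).
\label{C}
\end{equation}
\emph{Suppose a sequence in $\mathcal S_M$ attains either constant as $\ep\to0$. Then, on all but a vanishing fraction of the chain, the curvature and torsion satisfy $\kappa\to1/2$ and $|\tau|\to1/2$, and the distance from $\bR+4\bk$ to the axis tends to zero.}
\medskip

The curve with $\kappa=|\tau|=1/2$ is the helix of unit radius and pitch $2\pi$, and $\bR+4\bk$ is the diametrically opposite strand. Thus (B) and (C) identify the ground states in $\mathcal S_M$, for $M\ge M_0$, $\ep\to0$ and $L\to\infty$, as the $45^\circ$ double helix.

We begin the proof of (A) by showing that \emph{near} partners, those with $|t-s|<\pi$, bury little area. Orient the chain so that $t=s+\ell$ with $\ell>0$. Put $\bz=\bR+\bk$ and $g(\sigma)=(|\bR(s+\sigma)-\by|^2-1)/2$. Differentiation gives
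\[
g''+g=f\equiv\tfrac12|\bz-\by|^2+\tfrac12(1-|\bk|^2)\ge0,
\]
with $g(0)=0$ and $g'(0)=-\bn\cdot\bT(s)\ge0$. Burial reads $g(\ell)<\ep\,\bn\cdot[\bR(t)-\bR(s)]$, so
\begin{equation}
g'(0)\sin\ell+\int_0^\ell\sin(\ell-\sigma)f(\sigma)\,d\sigma<\frac{\ep\ell^2}{2}.
\label{near}
\end{equation}
On $[\ell/4,3\ell/4]$ the sine in the integral is at least $\ell/5$. Hence $|\bz-\by|\le5\sqrt\ep$ on at least a quarter of $[s,t]$.

Divide space into cubes $Q$ of side $\sqrt\ep$. Let $A_Q$ be the set of parameters at which $\bz$ is within $5\sqrt\ep$ of $Q$, so that $\sum_Q|A_Q|\le CL$. If $\by\in Q$ has a near partner, then $s$ is an endpoint of an interval in which $A_Q$ has density at least $1/4$. By the Hardy--Littlewood maximal inequality, such $s$ have measure at most $8|A_Q|$. For each $s$, the cube accounts for an angle $O(\sqrt\ep)$. The lateral area buried by near partners is therefore $O(L\sqrt\ep)$.

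On the cap at $s=0$, Eq.~\eqref{near} gives $|\bn\cdot\bT|<2\ep$ if $\ell\le\pi/2$. If $\ell>\pi/2$, it puts $\by$ within $C\sqrt\ep$ of the mean of $\bz$ over $[\pi/8,\pi/4]$. Both sets have area $O(\ep)$, and the other cap is treated likewise.

For \emph{far} partners, $|t-s|\ge\pi$, we introduce
\[
\bv=\bR(t)-\bR(s),\qquad F(s,t)=|\bv|^2-4\ge0,
\]
and $e(\ep)=4r^2-4\simeq8\ep$. Burial by $\bR(t)$ means $|\bv|^2<2r\,\bn\cdot\bv$, which implies
\begin{equation}
|\bv-2r\bn|^2<e-F .
\label{far}
\end{equation}
Thus $F<e$, and $\bn$ is within $C\sqrt\ep$ of $\bv/2$. By the packing property, far partners bury an area $O(\sqrt\ep)$ on the caps.

If the partner is not an end of the chain, then $\bT(t)\perp\bv-r\bn$, so Eq.~\eqref{far} gives $F_t=2\bv\cdot\bT(t)=O(\sqrt\ep)$. Since $F_{tt}$ is bounded, $F<e_1\equiv C_1\ep$ within $\sqrt\ep$ of $t$, for an absolute $C_1$. Define
\[
E=\{(s,t):|s-t|>\pi,\ F(s,t)<e_1\},
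\]
and let $E_s$ be its section at fixed $s$. For any set $P$ of parameters,
\begin{multline}
|\{\theta:\by\text{ has a far partner in }P\}|\\
\le C\sqrt\ep+C\,|\{t\in E_s:\operatorname{dist}(t,P)\le\sqrt\ep\}| .
\label{angle}
\end{multline}
To see this, cut the chain into intervals of length $\sqrt\ep$. The partners in one interval account for an angle $O(\sqrt\ep)$. An interval containing a far partner lies in $E_s$, unless it contains $s\pm\pi$ or an end of the chain. The same bound, with the same $E$, holds for every smaller solvent radius. In particular,
\begin{equation}
\Delta\Sigma\le C|E|+CL\sqrt\ep .
\label{reduce}
\end{equation}
By the packing property, $E$ meets $O(L/\ell^2)$ squares of a grid of side $\ell\le1$.

The central geometric fact is that $E$ cannot contain both the corners of a rectangle and a point deep inside it. Work in a square of side $\ell_0$, a small absolute constant. Take $s_1<s_2<s_3$ and $t_1<t_2<t_3$, and suppose that the four corners and $(s_2,t_2)$ belong to $E$. Put $w=(s_2-s_1)(s_3-s_2)$ and $w'=(t_2-t_1)(t_3-t_2)$. We claim that
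\begin{equation}
ww'\le20\,e_1 .
\label{five}
\end{equation}

Suppose not. Since $w,w'\le\ell_0^2$, we then have $e_1\le\ell_0^2\min(w,w')$. Note that $|s-t|>\pi$, and so $F\ge0$, on the whole rectangle. Write $\bp_i=\bR(s_i)$, $\bq_j=\bR(t_j)$ and $F_{ij}=F(s_i,t_j)$. Let $\bu=\bT(s_1)$, $\bu'=\bT(t_1)$, and let $\bw$ be the unit vector along $\bp_1-\bq_1$. The left sides of
\begin{gather*}
F_{31}-F_{11}=(\bp_3-\bp_1)\cdot(\bp_3+\bp_1-2\bq_1),\\
F_{13}+F_{31}-F_{11}-F_{33}=2(\bp_3-\bp_1)\cdot(\bq_3-\bq_1)
\end{gather*}
are $O(e_1)$, as is $F_{13}-F_{11}$. Since $s_3-s_1\ge2\sqrt w$ and $t_3-t_1\ge2\sqrt{w'}$, it follows that $\bu,\bu',\bw$ are orthonormal up to $O(\ell_0)$.

For a function $G(s)$, let $DG$ be $G(s_2)$ minus its linear interpolation between $s_1$ and $s_3$. This equals $-w/2$ times a weighted average of $G''$. Define $D'$ in the same way for $t$, and put $\ba=D\bR$ and $\bb=D'\bR$. Then $|\ba|\le w/2$ and $|\bb|\le w'/2$. Because $\bk\perp\bT$, we also have $\ba\cdot\bu=O(\ell_0w)$ and $\bb\cdot\bu'=O(\ell_0w')$. Now $F_{ss}(s,t_1)=2+4\bk\cdot\bw+O(\ell_0)$, so
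\[
-e_1\le DF(\cdot,t_1)=-w+4\ba\cdot\bw+O(\ell_0w).
\]
Hence $\ba\cdot\bw\ge w[1/4-O(\ell_0)]$. Likewise $\bb\cdot\bw\le-w'[1/4-O(\ell_0)]$. Expanding in the frame $\bu,\bu',\bw$ gives
\[
DD'F=-2\ba\cdot\bb\ge ww'[1/8-O(\ell_0)]\ge ww'/10 .
\]
But $DD'F$ is $F_{22}$ plus an average of the corner values, minus nonnegative multiples of $F_{12},F_{32},F_{21},F_{23}$. It is therefore at most $2e_1$. This contradiction proves Eq.~\eqref{five}.

We turn Eq.~\eqref{five} into a bound on $|E|$ by counting rectangles, as in the method of Carbery, Christ and Wright \cite{CCW}, with a choice of scale modeled on Wolff's two-ends argument \cite{Wolff}. Fix $0<\beta\le1/2$ and $K=5^{1/\beta}$. For $A\subset[0,1]$, call a pair $t_1<t_3$ in $A$ \emph{good} if some $t_2\in A$ between them is at distance at least $(t_3-t_1)/K$ from both.

Choose an interval $I\subset[0,1]$ maximizing $|A\cap I|/|I|^\beta$, and put $\nu=|A\cap I|$. Then $\nu\ge|A||I|^\beta\ge|A|\nu^\beta$. Cut $I$ into five consecutive pieces, each containing measure $\nu/5$ of $A$. By maximality, each has length at least $|I|/K$. Any pair from the first and last pieces is thus good, with $t_2$ in the third. Good pairs therefore have measure at least $|A|^{2/(1-\beta)}/25$.

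Apply this to the sections $E_s$, with $E$ restricted to one square of side $\ell_0$. Fix a pair with $t_3-t_1=\ell$, and let $X$ be the set of $s$ for which it is good. This set contains three points with gaps at least $|X|/4$. By Eq.~\eqref{five}, $|X|\le CK\sqrt\ep/\ell$. Integration over pairs gives
\begin{align*}
\int|E_s|^{2/(1-\beta)}ds&\le25\int_0^1\min\Big(1,\frac{CK\sqrt\ep}{\ell}\Big)d\ell\\
&\le CK\sqrt\ep\,\ln(1/\ep).
\end{align*}
By H\"older's inequality, the measure of $E$ in the square is at most $[CK\sqrt\ep\ln(1/\ep)]^{(1-\beta)/2}$. Take $\beta=[\ln(1/\ep)]^{-1/2}$ and sum over the $O(L)$ squares. Equations \eqref{reduce} and \eqref{vol} then give Eq.~\eqref{A}.

For the second part of (A), note that $F_{st}=-2\bT(s)\cdot\bT(t)$. By Eq.~\eqref{angle}, it suffices to bound $E$ in squares of side $\lambda/8$ on which $|F_{st}|\ge\lambda$. In such a square, $F(s,t)-F(s',t)$ is monotone in $t$, with slope at least $\lambda|s-s'|$ in modulus. Hence $|E_s\cap E_{s'}|\le C\ep/(\lambda|s-s'|)$. The Cauchy--Schwarz inequality bounds the squared measure of $E$ in the square by
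\[
\iint|E_s\cap E_{s'}|\,ds\,ds'\le C_\lambda\,\ep\ln(1/\ep).
\]
Summing over squares completes the proof of (A).

Consider next the double helix $(\pm R\cos\phi,\pm R\sin\phi,h\phi)$. For points on opposite strands whose parameters differ by $u$,
\[
F(u)=2R^2(1+\cos u)+h^2u^2-4 .
\]
For small $a>0$, choose
\begin{equation}
h^2=R^2\,\frac{\sin a}{a},\qquad R^2=\frac{4}{2+2\cos a+a\sin a}.
\end{equation}
Then $F(\pm a)=0$ and $F'=2R^2u\,(\sin a/a-\sin u/u)$, so $F\ge0$ everywhere. Both $R$ and $h$ tend to $1$ as $a\to0$, and
\begin{equation}
F(u)=(u^2-a^2)^2\big[\tfrac1{12}+O(u^2+a^2)\big].
\label{quartic}
\end{equation}

To obtain a single chain, let the radius increase slowly and smoothly to $100$ near the top end, at fixed $h$. The curvature stays below $0.6$. The squared distance between points with radii $R_1,R_2\ge R$ is
\[
(R_1-R_2)^2+2R_1R_2(1\pm\cos u)+h^2u^2 .
\]
For opposite strands (upper sign), this is at least $4+F(u)\ge4$. On one strand it exceeds $4$ when $|u|\ge2.1$, and for smaller $|u|$ the chord is at least $3/4$ of the arc. So Eq.~\eqref{thick} holds. The two top ends are now $200$ apart, and we join them by a gently bent smooth loop rising away from the rest. The added length and the derivatives are bounded uniformly in $a$.

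Let $u$ and $a$ be $O(\ep^{1/4})$, and let $\bn(u)$ be the direction of the projection of $\bv$ on the normal plane. Since
\[
\bv\cdot\bT=\frac{F'(u)}{2\sqrt{R^2+h^2}}=O(\ep^{3/4}),
\]
this direction is buried at solvent radius $\ep'\le\ep$ whenever $F(u)<8\ep'-O(\ep^{3/2})$. The normal and binormal components of $\bv$ are $R(1+\cos u)$ and $Rh(u+\sin u)/\sqrt{R^2+h^2}$. Hence $d\theta/du\to1/\sqrt2$ and $J\to1/2$. The buried area per unit length is thus at least
\[
\frac{1-o(1)}{2\sqrt2}\,\big|\{u:(u^2-a^2)^2<96\ep'-o(\ep)\}\big| .
\]
For $\ep'=\ep$ and $a^4=96\ep$, this is $[c_\Sigma-o(1)]\ep^{1/4}$. For $a^4=24\ep$, its integral over $\ep'$ is, to leading order,
\[
\frac{\ep\,(96\ep)^{1/4}}{2\sqrt2}\int\big[1-(x^2-\tfrac12)^2\big]_+dx=c_V\,\ep^{5/4},
\]
since the last integral equals $4\sqrt6/5$. This proves (B).

The proof of (C) uses two sharp inequalities in one variable. If $G\ge0$ and $G''''\ge24$ on an interval, then
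\begin{equation}
|\{G<1\}|\le2\sqrt2,\qquad\int(1-G)_+\le\frac{4\sqrt6}{5}.
\label{oneD}
\end{equation}
The first is the sharp sublevel form of van der Corput's lemma \cite{Rogers}. We prove both. Let $X=\{G<1\}$ and $m=|X|$. The map $x\mapsto|X\cap(-\infty,x]|$ does not increase distances and sends the measure on $X$ to Lebesgue measure on $[0,m]$.

Take five points of the closure of $X$ that are sent to $m[1+\cos(j\pi/4)]/2$, $j=0,\dots,4$. The fourth divided difference of $G-1/2$ at these points is at least $1$. Comparison with the Chebyshev polynomial $T_4$ shows that it is at most $\frac12\cdot8\,(2/m)^4$. Hence $m\le2\sqrt2$.

Next, let $x_1,x_2$ be the nodes of two-point Gaussian quadrature for the measure on $X$. Let $H$ be the cubic matching $G$ and $G'$ there. Then $G-H\ge(x-x_1)^2(x-x_2)^2$. The quadrature is exact for $H$ and has positive weights, so $\int_XH\ge0$. Using the map above,
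\[
\int_XG\ge\min_{c_1,c_2}\int_0^m(x-c_1)^2(x-c_2)^2dx=\frac{m^5}{180}.
\]
Finally, $m-m^5/180\le4\sqrt6/5$, which proves Eq.~\eqref{oneD}.

We now work in $\mathcal S_M$ and allow constants to depend on $M$. Fix a small $\eta>0$, put $\delta=\eta^4$, and take $\ep$ small in terms of $\eta$. We use the standard sublevel estimate \cite{CCW}: if $|G^{(j)}|\ge b$ on an interval, then $|\{|G|\le\ep\}|\le C(\ep/b)^{1/j}$.

Let $Z\subset E$ be the set where all partial derivatives of $F$ of orders $1$, $2$ and $3$ are at most $\delta$ in modulus. Near a point of $E\setminus Z$, some directional derivative of order at most three has modulus at least $c\delta$ throughout a square of side comparable to $\delta$. Applying the sublevel estimate along that direction gives
\begin{equation}
|E\setminus Z|\le C_\eta L\,\ep^{1/3}.
\label{third}
\end{equation}

On $Z$, the smallness of $F_s$, $F_t$ and $F_{st}$ makes $\bT(s),\bT(t),\bv/2$ orthonormal up to $O(\delta)$. We also have $F_{ss}=2-2\bv\cdot\bk(s)$ and $F_{sst}=-2\bk(s)\cdot\bT(t)$, with similar formulas for $F_{tt}$ and $F_{stt}$. Therefore
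\begin{equation}
\bk(s)=\bv/4+O(\delta),\qquad\bk(t)=-\bv/4+O(\delta).
\label{curv}
\end{equation}
In particular $\kappa=1/2+O(\delta)$, and $\bT(t)$ is the binormal at $s$, up to sign and $O(\delta)$. Write $a_j=\partial_s^{4-j}\partial_t^jF$ and $\omega=2|\tau|$. Since $a_2=-2\bk(s)\cdot\bk(t)$ and $a_1=-2\bR'''(s)\cdot\bT(t)$, the Frenet equations give, up to $O(\delta)$,
\begin{equation}
a_2=\tfrac12,\qquad|a_1|=\tfrac12\omega(s),\qquad|a_3|=\tfrac12\omega(t).
\label{jets}
\end{equation}

The gradients of the four third derivatives of $F$ are $(a_j,a_{j+1})$, $j=0,\dots,3$. Let $\cR\subset Z$ be the set where all $2\times2$ determinants of these vectors are at most $\eta$ in modulus. It is symmetric under $s\leftrightarrow t$.

Consider a grid square of side $c\eta$ containing a point of $Z\setminus\cR$. Two of the third derivatives define a map on this square that shrinks distances by at most a factor $C/\eta$. The points of $Z$ in the square therefore lie in a disk of radius $C\delta/\eta=C\eta^3$. Since $a_2\simeq1/2$, some fourth directional derivative is bounded away from zero on this disk. Thus $E$ has measure $O(\eta^3\ep^{1/4})$ in it. There are $O(L/\eta^2)$ squares, so with Eq.~\eqref{third},
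\begin{equation}
|E\setminus\cR|=O(\eta L\ep^{1/4}).
\label{excep}
\end{equation}

On $\cR$ we have $a_1a_3=a_2^2+O(\eta)$ and $a_2a_4=a_3^2+O(\eta)$. By Eq.~\eqref{jets}, $\omega$ is bounded above and away from zero there, and
\begin{equation}
\omega(s)\omega(t)=1+O(\eta),\qquad F_{tttt}=\frac{1+O(\eta)}{2\,\omega(s)^2}.
\label{recip}
\end{equation}
Let $S$ be the set of $s$ with a nonempty section $\cR_s$, and let $I_s$ be the smallest interval containing $\cR_s$. By Eq.~\eqref{curv}, every $t\in\cR_s$ satisfies $\bR(t)=\bR(s)+4\bk(s)+O(\delta)$. Self-avoidance then forces $|I_s|=O(\delta)$. Hence $F\ge0$ throughout $I_s$, and the formula for $F_{tttt}$ holds there.

For a solvent radius $\ep'\le\ep$, the set $\{t\in I_s:F<e(\ep')\}$ has at most three components, because $F_{tttt}>0$. Along it, the normal projection of $\bv$ turns at a rate at most $1/2+O(\delta)$. By Eq.~\eqref{far}, each direction with a partner in $I_s$ is within $O(\sqrt\ep)$ of one of these projected directions. By Eq.~\eqref{curv}, it has $J=1/2+O(\delta)$. Far partners outside $I_s$ are controlled by Eqs.~\eqref{angle} and \eqref{excep}, and near partners contribute $O(L\sqrt\ep)$. Since $|\cR|=O(L\ep^{1/4})$ by the sublevel estimate, we obtain
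\begin{equation}
\Delta\Sigma(\ep')\le\tfrac14\big|\cR\cap\{F<e(\ep')\}\big|+O(\eta L\ep^{1/4}).
\label{quarter}
\end{equation}

Both energies can now be treated together. For the area, let $\mathcal E=\Delta\Sigma$ and $c_*=c_\Sigma$, and let $W$ be the indicator of $F<e$. For the volume, let $\mathcal E=\Delta V/\ep$, $c_*=c_V$ and $W=(1-F/e)_+$. Define
\[
q(s)=\tfrac14\,\ep^{-1/4}\int_{\cR_s}W\,dt .
\]
Equations \eqref{quarter} and \eqref{vol} give
\[
\ep^{-1/4}\mathcal E\le\int_Sq\,ds+O(\eta L).
\]
By Eq.~\eqref{recip}, Eq.~\eqref{oneD} applies to $F/e$ on $I_s$ when $t$ is measured in units of $[1+O(\eta)](384\,\ep\,\omega^2)^{1/4}$. It yields
\begin{equation}
q(s)\le c_*\sqrt{\omega(s)}+O(\eta).
\label{local}
\end{equation}

Large torsion thus helps one strand, but by Eq.~\eqref{recip} its partner then has small torsion. The symmetry of $\cR$ and $W$ gives $\int_Sq\,\omega^{1/2}=\int_Sq\,\omega^{-1/2}+O(\eta L)$. Consequently
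\begin{multline}
\int_Sq\,ds+\frac12\int_Sq\,\big(\omega^{1/4}-\omega^{-1/4}\big)^2ds\\
=\int_Sq\,\omega^{-1/2}ds+O(\eta L)\le c_*|S|+O(\eta L).
\label{final}
\end{multline}
Since $|S|\le L$ and $\eta$ is arbitrary, Eq.~\eqref{C} follows.

Suppose now that $\mathcal E\ge(c_*-\eta)\ep^{1/4}L$. Then $L-|S|$, the integrated deficit in Eq.~\eqref{local}, and the second term of Eq.~\eqref{final} are all $O(\eta L)$. Outside a fraction $O(\sqrt\eta)$ of the chain, we therefore have $s\in S$, $q(s)$ bounded away from zero, and $|\omega-1|=O(\eta^{1/4})$. For $s\in S$, Eq.~\eqref{curv} gives $\kappa=1/2+O(\delta)$ and places $\bR+4\bk$ within $O(\delta)$ of the axis. Letting $\eta\to0$ completes the proof of (C).

\begin{table}[t]
\begin{center}
\begin{tabular}{l|cc}
\hline\hline
Conformation&$\Delta\Sigma/L$&$\Delta V/L$\\
\hline
any planar&$\le\ep^{1/2-o(1)}$&$\le\ep^{3/2-o(1)}$\\
ideal helix&$O(\ep^{1/3})$&$O(\ep^{4/3})$\\
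hexagonal bundle&$12\sqrt2\,\ep^{1/2}$&$8\sqrt2\,\ep^{3/2}$\\
optimum in $\mathcal S_M$, $M\ge M_0$&$c_\Sigma\,\ep^{1/4}$&$c_V\,\ep^{5/4}$\\
optimum over all&$\ep^{1/4+o(1)}$&$\ep^{5/4+o(1)}$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Leading behavior for long tubes as $\ep\to0$. The first two rows are upper bounds.}
\label{tab}
\end{table}

Table \ref{tab} compares these results with the earlier candidates. In a planar conformation, $\bv$ is perpendicular up to $O(\sqrt\ep)$ to both tangents at any far partner other than an end. The tangents are then nearly parallel, and the second part of (A) applies. The ideal helix has $\kappa=1$, so $Z$ is empty and Eq.~\eqref{third} applies. In the bulk of a hexagonal bundle, six neighbors bury an area $12\arccos(1/r)$ per unit length.

All three lose to the double helix by a power of $\ep$. More generally, (A) and (B) show that in any ground state with $L\ge2L_0$, smooth or not, asymptotically all buried area lies where strands cross at right angles. Equating the leading terms for the bundle and the double helix suggests a crossover near $\ep=10^{-3}$. This is only an estimate, and it lies below the solvent radii simulated in Refs.~\cite{Poletto,Coles}.

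In summary, the optimal small-solvent exponents of the tube model are $5/4$ for the volume and $1/4$ for the surface, over all conformations. The hexagonal arrangement expected for long tubes is not optimal in this limit. Under a uniform smoothness bound, the leading coefficients are exact and the ground state is locally the $45^\circ$ double helix, of either handedness. We have not determined the ground state at finite $\ep$. It also remains open whether curves that are rough on the scale of the contact width can improve the coefficients, or gain part of the subpolynomial factor in Eq.~\eqref{A}.

\end{document}
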